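\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{High Degree Theorem (Theorem \ref{thm:high})}
\newtheorem*{thmB}{Threshold Theorem (Theorem \ref{thm:threshold})}
\newtheorem*{thmC}{Characterization Theorem (Theorem \ref{thm:criterion})}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\conep}{\mathrm{C}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

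\title[A degree threshold in weighted Ehrhart theory]{Weighted Ehrhart Theory:\\ A degree threshold for Stanley's nonnegativity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lattice polytopes; weighted Ehrhart series; nonnegativity; Ehrhart tensor polynomials}
\subjclass[2020]{52B20; 05A15; 52B45}

\begin{abstract}
Stanley's nonnegativity theorem is known to extend to weights built from linear forms that are nonnegative on the polytope. We prove that for powers of a linear form this sign condition is unnecessary once the degree is large. There is an absolute constant $C$ such that the $h^*$-polynomial of every rational $d$-polytope with respect to $\ell^m$ has nonnegative coefficients, for every linear form $\ell$ and every even $m\ge C(d+1)$. The linear order is optimal: if $1\le m\le d/5$, then no nonzero form of degree $m$ on $\R^d$ gives nonnegative coefficients for all lattice polytopes.

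In degree two we find the exact threshold. The conjecture of Berg, Jochemko and Silverstein on Ehrhart tensor polynomials is true in dimension three and false in dimension four. We also characterize the weights that give nonnegative coefficients for all rational polytopes mapped affinely into a given convex set.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^d$ be a rational polytope of dimension $r$, and let $q$ be its \emph{denominator}, the least positive integer for which $qP$ is a lattice polytope. Write $\conep(P)\subseteq\R^{d+1}$ for the cone spanned by $P\times\{1\}$. A \emph{weight} is a real form (homogeneous polynomial) $w$ on $\R^{d+1}$. If $w$ has degree $m$, then the \emph{weighted Ehrhart series} of $P$ is
\[
\Ehr(P,w;t)=\sum_{x\in \conep(P)\cap\Z^{d+1}}w(x)\,t^{x_{d+1}}=\frac{h^*_{P,w}(t)}{(1-t^q)^{r+m+1}},
\]
and the numerator is the \emph{weighted $h^*$-polynomial}. Forms on $\R^d$ are regarded as weights that do not involve $x_{d+1}$. We write $f\preceq g$ if $g-f$ has nonnegative coefficients.

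Sums of polynomials over lattice points are the subject of the Riemann--Roch theorem of Pukhlikov and Khovanskii \cite{PK}. For $w=\ell^m$, with $\ell$ a linear form, they are the evaluations of the Ehrhart tensor polynomials of Ludwig and Silverstein \cite{LS}.

For $w=1$, Stanley proved that $h^*_{P,w}\succeq0$ and that the coefficients grow under inclusion of lattice polytopes \cite{St80,St93}. Jochemko and Sanyal characterized the translation-invariant valuations with these properties \cite{JS}. Bajo, Davis, De Loera, Garber, Garz\'on Mora, Jochemko and Yu \cite{Bajo} extended both of Stanley's theorems to homogeneous weights in the semiring $R_P$ generated by the linear forms that are nonnegative on $\conep(P)$.

Much less is known when a linear form changes sign on $P$. Berg, Jochemko and Silverstein proved $h^*_{P,\ell^2}\succeq0$ for lattice polygons and conjectured the same in all dimensions \cite[Theorem 5.2, Conjecture 6.1]{BJS}. A counterexample of dimension $20$ appears in \cite{Bajo}. That article ends by asking which homogeneous weights give nonnegative coefficients \cite[Question 5.1]{Bajo}. Later work has treated other kinds of weights \cite{DVVW}, large dilates of a fixed polytope \cite{HWY}, and special families of polytopes \cite{JM,HHJWZ}. Here we return to the question for arbitrary polytopes.

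\subsection{Our Contributions}
The weight $\ell^2$ already fails in dimension four. Example~\ref{ex:four} gives a lattice $4$-simplex $P$ and a linear form $\ell$ with
\[
h^*_{P,\ell^2}(t)=1040\,t+5564\,t^2-52\,t^3+2236\,t^4 .
\]
One might expect higher powers to behave worse. Our main result shows the opposite.

\begin{thmA}
There is an absolute constant $C$ such that $h^*_{P,\ell^m}\succeq0$ for every rational polytope $P$, every linear form $\ell$, and every even $m\ge C(\dim P+1)$. Moreover, $h^*_{P',\ell^m}\preceq h^*_{P,\ell^m}$ if $P'\subseteq P$ has the same dimension and denominator as $P$.
\end{thmA}

The bound on $m$ does not depend on the size or denominator of $P$, nor on how the hyperplane $\ell=0$ cuts $P$. Its order cannot be improved, even by choosing other weights. For $m\ge1$, let
\[
W_{d,m}=\{\text{forms $w$ of degree $m$ on }\R^d \mid h^*_{P,w}\succeq0\text{ for all lattice polytopes }P\subseteq\R^d\}.
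\]
The semirings $R_P$ supply no nonzero element of this cone, since every nonzero linear form on $\R^d$ changes sign.

\begin{thmB}
If $m$ is odd, then $W_{d,m}=\{0\}$. If $m\ge2$ is even, then there is an integer $D(m)$ such that
\begin{enumerate}
\item for $d\le D(m)$, the cone $W_{d,m}$ contains all sums of $m$-th powers of linear forms;
\item for $d>D(m)$, we have $W_{d,m}=\{0\}$.
\end{enumerate}
The threshold satisfies $D(2)=3$ and $cm\le D(m)<5m$ for an absolute constant $c>0$.
\end{thmB}

In particular, the conjecture of Berg, Jochemko and Silverstein holds exactly in dimensions at most three. In every dimension, it becomes true for tensors of sufficiently large even rank (Corollary~\ref{cor:tensor}). We also obtain a statement in the style of P\'olya's theorem: every positive definite form lies in one of the cones $W_{d,m}$ after multiplication by a large power of $x_1^2+\dots+x_d^2$ (Corollary~\ref{cor:polya}).

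The semirings $R_P$ are stable under pullback by affine maps. If one asks for nonnegativity in this affinely invariant sense, then the question of \cite{Bajo} has an exact answer.

\begin{thmC}
Let $Q\subseteq\R^k$ be convex, let $w$ be a form of degree $m\ge1$ on $\R^{k+1}$, and let $n\ge2$. The pullback of $w$ has a nonnegative $h^*$-polynomial on every rational $(n-1)$-polytope mapped affinely into $Q$ if and only if
\[
\sum_{s\in\N^n,\ |s|\le j}(-1)^{j-|s|}\binom{m+n}{j-|s|}\,w\Big(\sum_{i=1}^n(s_i+\lambda_i)v_i\Big)\ \ge\ 0
\]
for all $0\le j\le m/2$, all $v_1,\dots,v_n\in Q\times\{1\}$ and all $\lambda\in[0,1]^n$.
\end{thmC}

Here $|s|=s_1+\dots+s_n$. For $m\le 3$, these inequalities hold for all $n$ exactly when $w(x+ty)\succeq0$ for all $x,y\in\conep(Q)$ (Corollary~\ref{cor:cubic}).

We do not compute the constant $C$. We also do not determine $D(m)$ for even $m\ge4$, or the exact shape of the nonzero cones $W_{d,m}$ in these degrees.

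As in \cite{Bajo}, we begin with half-open decompositions, which express $h^*_{P,w}$ through products of generalized Eulerian polynomials. When $\ell$ changes sign, these products occur with both signs, and the cancellation has to be controlled. Away from the middle degree we cut the two sides of the hyperplane $\ell=0$ into translated orthants. Near the middle degree we write each coefficient as an average of saddle point integrals, all of which are positive or negligible. In dimension three we use a different argument, based on two quadratic forms that do not decrease under stellar subdivision.

Section~\ref{sec:criterion} sets up the generating series and proves the Characterization Theorem. Section~\ref{sec:high} proves the High Degree Theorem. Section~\ref{sec:squares} treats dimension three and gives the negative examples. Section~\ref{sec:tensors} deduces the Threshold Theorem and its consequences for Ehrhart tensor polynomials.

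\section{A criterion for nonnegativity and monotonicity}\label{sec:criterion}

\subsection{Generating series}
For $k\ge0$ and $\lambda\in[0,1]$, the generalized Eulerian polynomial $A_k^\lambda$ is defined by $\sum_{s\ge0}(s+\lambda)^kt^s=A_k^\lambda(t)/(1-t)^{k+1}$. Equivalently,
\begin{equation}\label{eq:egf}
\sum_{k\ge0}A_k^\lambda(t)\frac{z^k}{k!}=\frac{(1-t)\,e^{\lambda z(1-t)}}{1-te^{z(1-t)}} .
\end{equation}
It has degree at most $k$, and all its roots are real and nonpositive \cite[Theorem 4.4.4]{Brenti}. Substituting $(1/t,tz)$ for $(t,z)$ in \eqref{eq:egf} gives $t^kA_k^\lambda(1/t)=A_k^{1-\lambda}(t)$. Throughout we write
\[
S(\sigma)=\frac{\sinh(\sigma/2)}{\sigma/2},\qquad\text{so that}\qquad 1-e^{-\sigma}=\sigma e^{-\sigma/2}S(\sigma).
\]
The function $S$ has no zeros in $|\sigma|<2\pi$. The next lemma is known; see \cite{Janson}.

\begin{lem}\label{lem:moments}
We have $A_k^\lambda(t)=k!\prod_i(1-p_i+p_it)$ for some $p_i\in[0,1]$ with $\sum_ip_i\ge(k-1)/2$ and $\sum_ip_i(1-p_i)\ge(k-1)/12$.
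\end{lem}

\begin{proof}
Differentiating $e^{-\lambda\sigma}/(1-e^{-\sigma})$ a total of $k$ times shows that $\sum_s(s+\lambda)^ke^{-(s+\lambda)\sigma}=k!\,\sigma^{-k-1}+O(1)$ as $\sigma\to0$. Hence
\[
A_k^\lambda(e^{-\sigma})=k!\,e^{(\lambda-(k+1)/2)\sigma}S(\sigma)^{k+1}\big(1+O(\sigma^{k+1})\big).
\]
Thus $A_k^\lambda(1)=k!$, and the factorization follows from real-rootedness. Now take logarithms and compare the coefficients of $\sigma$ and $\sigma^2$. This gives $\sum p_i=(k+1)/2-\lambda$ for $k\ge1$ and $\sum p_i(1-p_i)=(k+1)/12$ for $k\ge2$. In the remaining cases the bounds are trivial.
\end{proof}

Let $w$ be a form of degree $m\ge1$. For vectors $v=(v_1,\dots,v_n)$ and $\lambda\in[0,1]^n$, define the \emph{local polynomial}
\begin{equation}\label{eq:local}
F_{v,\lambda}[w](t)=(1-t)^{m+n}\sum_{s\in\N^n}w\Big(\sum_i(s_i+\lambda_i)v_i\Big)t^{|s|}.
\end{equation}
If $w=\ell^m$ and $a_i=\ell(v_i)$, then the multinomial theorem gives
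\begin{equation}\label{eq:products}
F_{v,\lambda}[\ell^m](t)=\sum_{m_1+\dots+m_n=m}\binom{m}{m_1,\dots,m_n}\prod_{i=1}^na_i^{m_i}A_{m_i}^{\lambda_i}(t).
\end{equation}
The powers $\ell^m$ span all forms of degree $m$. So $F_{v,\lambda}[w]$ is a polynomial of degree at most $m$, and
\begin{equation}\label{eq:symmetry}
t^mF_{v,\lambda}[w](1/t)=F_{v,1-\lambda}[w](t).
\end{equation}
Put $x=\sum\lambda_iv_i$ and $y=\sum(1-\lambda_i)v_i$. By \eqref{eq:local} and \eqref{eq:symmetry}, the two highest coefficients are
\begin{equation}\label{eq:top}
[t^m]F_{v,\lambda}[w]=w(y),\qquad [t^{m-1}]F_{v,\lambda}[w]=\sum_iw(y+v_i)-(m+n)w(y).
\end{equation}
The logarithm of \eqref{eq:egf} is
\begin{equation}\label{eq:log}
\big(\lambda+(1-\lambda)t\big)z+t\,\frac{z^2}{2}+t(1+t)\frac{z^3}{6}+O(z^4).
\end{equation}
Let $\widetilde w$ be the symmetric multilinear form with $\widetilde w(x,\dots,x)=w(x)$. From \eqref{eq:products} and \eqref{eq:log} we get
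\begin{align}
F_{v,\lambda}[w]&=w(x+ty)+t\sum_iw(v_i)&&(m=2),\label{eq:two}\\
F_{v,\lambda}[w]&=w(x+ty)+3t\sum_i\widetilde w(x+ty,v_i,v_i)+t(1+t)\sum_iw(v_i)&&(m=3).\label{eq:three}
\end{align}

Now let $\Delta$ be a half-open simplex, that is, a simplex with some facets removed. Suppose its vertices $u_1,\dots,u_n$ lie in $\frac1q\Z^d$, and put $v_i=(u_i,1)$. The cone $\conep(\Delta)$ is tiled by translates of a half-open parallelepiped $\Pi$ spanned by $qv_1,\dots,qv_n$. Therefore, as in \cite[Section 2.1]{Bajo},
\begin{equation}\label{eq:simplex}
(1-t^q)^{m+n}\Ehr(\Delta,w;t)=q^m\sum_{\lambda}t^{q|\lambda|}F_{v,\lambda}[w](t^q),
\end{equation}
where $\sum_i\lambda_iqv_i$ runs over the lattice points of $\Pi$.

\subsection{The characterization}
For an affine map $\varphi\colon\R^d\to\R^k$ and a form $w$ on $\R^{k+1}$, let $\varphi^*w$ be the pullback of $w$ under the linear map that sends $(u,1)$ to $(\varphi(u),1)$.

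\begin{thm}[Characterization Theorem]\label{thm:criterion}
Let $Q\subseteq\R^k$ be convex, let $w$ be a form of degree $m\ge1$ on $\R^{k+1}$, and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item $h^*_{P,\varphi^*w}\succeq0$ for all rational polytopes $P$ of dimension $n-1$ and all affine maps $\varphi$ with $\varphi(P)\subseteq Q$.
\item For all such $P$ and $\varphi$, all rational polytopes $P'\subseteq P$ of dimension $n-1$, and all common multiples $q$ of their denominators,
\[
0\preceq(1-t^q)^{m+n}\Ehr(P',\varphi^*w;t)\preceq(1-t^q)^{m+n}\Ehr(P,\varphi^*w;t).
\]
\item $F_{v,\lambda}[w]\succeq0$ for all $v_1,\dots,v_n\in Q\times\{1\}$ and all $\lambda\in[0,1]^n$.
\end{enumerate}
In {\rm(3)} it suffices to check the coefficients of $t^j$ with $j\le m/2$.
\end{thm}

\begin{proof}
The last sentence follows from \eqref{eq:symmetry}, and (2) implies (1) by taking $P'=P$.

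Assume (3). Triangulate $P'$ using its vertices, and extend this to a triangulation of $P$ by placing the vertices of $P$ \cite[Section 4.3]{DRS}. From each maximal simplex remove the facets visible from a fixed generic point of $P'$. This partitions both $P'$ and $P$ into half-open simplices \cite{KV}. By \eqref{eq:simplex}, each simplex contributes a polynomial with nonnegative coefficients, and (2) follows.

Assume (1). We isolate one term of \eqref{eq:simplex} by its exponents modulo $q$, as is done for a family of triangles in \cite[Section 3.2]{Bajo}. Let $q$ be prime, and let $c_1,\dots,c_n\in\{0,\dots,q-1\}$ have a sum $\kappa$ that is not divisible by $q$. Choose $b\in\Z^{n-1}$ with $\kappa b_i\equiv c_i\pmod q$ for $i<n$. Let $e_1,\dots,e_{n-1}$ be the standard basis of $\R^{n-1}$ and put $e_n=0$. The simplex $\Delta$ with vertices $(e_i-b)/q$ has denominator $q$.

The vectors $(e_i-b,q)$ generate the lattice $\Z^{n-1}\times q\Z$. So $\Pi$ contains exactly one lattice point for each residue of the last coordinate modulo $q$. For the residue $\kappa$ this point is $\sum_i\frac{c_i}{q}(e_i-b,q)$. Let $\varphi$ send the vertices of $\Delta$ to the points of $Q$ given by $v_1,\dots,v_n$. The terms of $h^*_{\Delta,\varphi^*w}$ with exponent congruent to $\kappa$ then add up to $q^mt^\kappa F_{v,c/q}[w](t^q)$. Hence $F_{v,c/q}[w]\succeq0$. The admissible points $c/q$ are dense in $[0,1]^n$, and (3) follows by continuity.
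\end{proof}

The proof that (3) implies (2) is also valid for $n=1$.

\begin{cor}\label{cor:cubic}
If the conditions of Theorem~\ref{thm:criterion} hold for all $n$, then $w(x+ty)\succeq0$ for all $x,y\in\conep(Q)$. For $m\le3$ the converse holds.
\end{cor}

\begin{proof}
By homogeneity it suffices to consider $x,y\in Q\times\{1\}$. Take $N$ copies of $x$ with $\lambda_i=1$ and $N$ copies of $y$ with $\lambda_i=0$. By \eqref{eq:products} and \eqref{eq:log}, $N^{-m}F_{v,\lambda}[w]$ tends to $w(x+ty)$ as $N\to\infty$. The converse is clear for $m=1$. For $m=2,3$ it follows from \eqref{eq:two} and \eqref{eq:three}, in which every value of $\widetilde w$ involves at most two different vectors of $\conep(Q)$.
\end{proof}

\begin{rem}
For cubic weights, the condition of Corollary~\ref{cor:cubic} is coNP-hard to test. Let $Q$ be a simplex with barycentric coordinates $x_0,\dots,x_k$. The condition says that all partial derivatives of $w$ are nonnegative on the orthant. Given a quadratic form $f(x_1,\dots,x_k)$, put $s=x_1+\dots+x_k$ and choose $M$ with $|\partial_if|\le Ms$ on the orthant for all $i$. Then $w=x_0f+M(x_0^2s+s^3)$ satisfies the condition if and only if $f$ is copositive. Testing copositivity is coNP-complete \cite{MK}.
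\end{rem}

\section{High powers of arbitrary linear forms}\label{sec:high}

We prove the High Degree Theorem in a form that allows a further factor from $R_P$.

\begin{thm}[High Degree Theorem]\label{thm:high}
There is an absolute constant $C$ with the following property. Let $P\subseteq\R^d$ be a rational polytope, let $\ell$ be any linear form on $\R^{d+1}$, and let $g\in R_P$ be homogeneous of degree $k\ge0$. If $m\ge C(\dim P+k+1)$ is even and $w=\ell^mg$, then $h^*_{P,w}\succeq0$. If $P'\subseteq P$ is a rational polytope with the same dimension and denominator, then $h^*_{P',w}\preceq h^*_{P,w}$.
\end{thm}

The theorem rests on the following statement about local polynomials.

\begin{prop}\label{prop:local}
There is an absolute constant $C$ such that
\[
F(t)=(1-t)^{m+n}\sum_{s\in\N^n}\Big(\sum_ia_i(s_i+\lambda_i)\Big)^mt^{|s|}
\]
has nonnegative coefficients for all $n\ge1$, $a\in\R^n$, $\lambda\in[0,1]^n$ and even $m\ge Cn$.
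\end{prop}

By \eqref{eq:products}, $F(1)/m!$ is the complete symmetric polynomial of degree $m$ in $a_1,\dots,a_n$. Hunter proved that it is nonnegative for even $m$ \cite{Hunter}. Proposition~\ref{prop:local} splits it into $m+1$ nonnegative parts.

\subsection{The outer coefficients}
We first show that multiplying a real-rooted polynomial by $(1-t)^r$ creates no negative coefficients well below its mean.

\begin{lem}\label{lem:differences}
Let $B(t)=\prod_i(1-p_i+p_it)$ with $p_i\in[0,1]$, and let $\mu=\sum_ip_i$. Let $r,j\in\N$ and $0<\varepsilon\le1$. If $(1+\varepsilon)j\le\mu-2(r+3)/\varepsilon$, then $[t^j](1-t)^rB(t)\ge0$.
\end{lem}

\begin{proof}
Fix $\mu$ and the number of factors. By a result of Hoeffding \cite[Corollary 2.1]{Hoeffding}, a linear function of the coefficients of $B$ attains its minimum at a point where the $p_i$ take at most one value other than $0$ and $1$. So we may assume $B=t^k(\bar p+pt)^M$, with $0<p<1$ and $\bar p=1-p$. If $j<k$, the coefficient is zero. Otherwise, replacing $(j,\mu)$ by $(j-k,\mu-k)$ preserves the hypothesis. Thus we may assume $k=0$ and $\mu=Mp$.

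Write $f=(1-t)^r(\bar p+pt)^M=\sum_if_it^i$. The identity
\[
(1-t)(\bar p+pt)f'=\big(Mp(1-t)-r(\bar p+pt)\big)f
\]
gives the Krawtchouk recurrence
\[
\bar p\,(i+1)f_{i+1}=(b_i+\bar p\,i-\bar p\,r)f_i-\big(b_i+p(r+1)\big)f_{i-1},\qquad b_i=\mu-i+\bar p\,i .
\]
Put $\rho=1+\varepsilon$. We show by induction that $f_i\ge\rho f_{i-1}\ge0$ for $0\le i\le j$. This holds for $i=0$, since $f_{-1}=0$. Suppose it holds for some $i<j$. Since $b_i\ge0$, the recurrence gives
\[
\bar p\,(i+1)(f_{i+1}-\rho f_i)\ \ge\ \Big(\frac{\varepsilon}{\rho}\,b_i-\varepsilon\bar p\,i-r-3\Big)f_i\ \ge\ \Big(\frac\varepsilon2(\mu-\rho i)-r-3\Big)f_i\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:outer}
Let $m\ge2$ be even and $0<\varepsilon\le1$. The coefficients of $t^j$ and $t^{m-j}$ in $F$ are nonnegative whenever
\[
(1+\varepsilon)j\le\frac{m-n}{2}-\frac{2(n+2)}{\varepsilon}.
\]
\end{lem}

\begin{proof}
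By \eqref{eq:symmetry} it suffices to treat $t^j$. Put $u_i(s)=\sum_{l\le i}a_l(s_l+\lambda_l)$, so that $u_0=0$. Split $F$ into two power series $F^++F^-$, according to whether $u_n(s)$ is positive or negative. Since $m$ is even, replacing $a$ by $-a$ exchanges $F^+$ and $F^-$. So we only consider $F^+$.

Order the indices so that the nonpositive $a_i$ come first. If $u_n(s)>0$, then there is a unique $i$ with $u_{i-1}(s)\le0<u_i(s)$, and $a_i,\dots,a_n$ are positive. Fix such an $i$, and fix $s_1,\dots,s_{i-1}$ with $u_{i-1}\le0$. Let $k\in\N$ be minimal such that
\[
\lambda'=k+\lambda_i+u_{i-1}/a_i>0 .
\]
Then $\lambda'\le1$. For $k\ge1$ this follows from minimality, and for $k=0$ from $\lambda'\le\lambda_i$.

The vectors $s$ belonging to these data form a translated orthant: $s_i\ge k$, and $s_{i+1},\dots,s_n$ are arbitrary. On this orthant,
\[
u_n(s)=a_i(s_i-k+\lambda')+\sum_{l>i}a_l(s_l+\lambda_l).
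\]
By \eqref{eq:products}, the orthant contributes to $F^+$ a power of $t$ times a nonnegative combination of the polynomials
\[
(1-t)^{i-1}A_{m_i}^{\lambda'}(t)\prod_{l>i}A_{m_l}^{\lambda_l}(t),\qquad m_i+\dots+m_n=m.
\]
By Lemma~\ref{lem:moments}, we may apply Lemma~\ref{lem:differences} with $\mu\ge(m-n)/2$ and $r\le n-1$. It shows that these polynomials have nonnegative coefficients in all degrees up to $j$. Only finitely many orthants contribute to $t^j$, and summing over them proves the lemma.
\end{proof}

\subsection{The central coefficients}
We use the following standard form of the saddle point method twice.

\begin{lem}\label{lem:saddle}
Let $f$ be holomorphic on the disc $|z|<2\delta$. Assume that $f(0)=f'(0)=0$, that $f''(0)>0$, and that $\operatorname{Re}f(\ii\theta)<0$ for real $\theta$ with $0<|\theta|\le\delta$. Let $g_m$ be holomorphic on the same disc, with $\sup|g_m|=o(m)$ as $m\to\infty$. Then
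\[
\int_{-\delta}^{\delta}e^{mf(\ii\theta)+g_m(\ii\theta)}\,d\theta
\]
is nonzero for large $m$ and has absolute value $e^{o(m)}$. If $f$ and all $g_m$ are real on the real axis, then the integral is positive for large $m$.
\end{lem}

\begin{proof}
The functions $f_m=f+g_m/m$ converge to $f$ locally uniformly, together with their derivatives. By Hurwitz's theorem, $f_m'$ has a unique zero $z_m$ near $0$, and $z_m\to0$.

Translate the segment $[-\ii\delta,\ii\delta]$ by $z_m$. Since $\operatorname{Re}f(\pm\ii\delta)<0$, this changes the integral by $O(e^{-\gamma m})$ for some $\gamma>0$. After decreasing $\gamma$, we have for large $m$
\[
\operatorname{Re}\big(f_m(z_m+\ii\theta)-f_m(z_m)\big)\le-\gamma\theta^2\qquad(|\theta|\le\delta).
\]
This follows from Taylor's formula near $\theta=0$ and from uniform convergence elsewhere. Substitute $\theta=x/\sqrt m$. By dominated convergence, the translated integral is
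\[
(1+o(1))\sqrt{\frac{2\pi}{mf''(0)}}\;e^{mf_m(z_m)} .
\]
Since $f_m(z_m)\to0$, this has absolute value $e^{o(m)}$ and dominates the error. In the real case, conjugation symmetry shows that the original integral, $z_m$ and $f_m(z_m)$ are all real.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that no such $C$ exists. Then there is a sequence of data $(m,n,a,\lambda,j)$, with $m$ even and $n/m\to0$, for which $[t^j]F<0$. Asymptotic notation refers to this sequence, and $\gamma$ denotes a small positive constant. Lemma~\ref{lem:outer} forces $j=m/2+o(m)$. After scaling and reordering, we may assume that $a_1=1$ and $|a_i|\le1$ for all $i$. We estimate
\begin{equation}\label{eq:fourier}
2\pi\,[t^j]F=\int_{-\pi}^{\pi}F(e^{-\ii\theta})\,e^{\ii j\theta}\,d\theta .
\end{equation}

\emph{Step 1: the range $|\theta|\ge1/8$.}
For $p\in[0,1]$ we have $|1-p+pe^{-\ii\theta}|\le e^{-p(1-p)(1-\cos\theta)}$. So \eqref{eq:products} and Lemma~\ref{lem:moments} give
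\[
|F(e^{-\ii\theta})|\le m!\binom{m+n-1}{n-1}\exp\Big(-\frac{(m-n)(1-\cos\theta)}{12}\Big).
\]
The binomial coefficient is $e^{o(m)}$. Hence this range contributes $O(m!\,e^{-\gamma m})$ to \eqref{eq:fourier}.

\emph{Step 2: writing $F$ as an average.}
Define
\[
R_\sigma(\zeta)=\prod_{i=1}^n\frac{e^{(\lambda_i-1/2)a_i\sigma\zeta}}{S\big(\sigma(1-a_i\zeta)\big)} .
\]
For $|\sigma|\le1/3$ and $|\zeta|\le8$, the arguments of $S$ have modulus at most $3$. On this region $R_\sigma(\zeta)$ therefore has a holomorphic logarithm, which is $O(n)$.

By \eqref{eq:egf} and \eqref{eq:products},
\[
F(t)=m!\,[z^m]\prod_{i=1}^n\frac{(1-t)\,e^{\lambda_ia_iz(1-t)}}{1-te^{a_iz(1-t)}} .
\]
Substituting $t=e^{-\sigma}$ and $z(1-t)=\sigma\zeta$ gives, for $|\sigma|\le1/3$,
\[
F(e^{-\sigma})=e^{-m\sigma/2}S(\sigma)^{m+n}\;m!\,[\zeta^m]\frac{R_\sigma(\zeta)}{\prod_i(1-a_i\zeta)} .
\]
This is a version of the Todd operator formula of \cite{PK}.

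Let $X_1,\dots,X_n$ be independent exponential random variables of mean $1$, and put $U=\sum_ia_iX_i$. Then $\E\,e^{U\zeta}=\prod_i(1-a_i\zeta)^{-1}$ for $|\zeta|<1$. For $u\in\R$, put
\[
J_u(\sigma)=m!\,[\zeta^m]\big(R_\sigma(\zeta)e^{u\zeta}\big),\qquad
I_u=\int_{-1/8}^{1/8}e^{\ii(j-m/2)\theta}S(\ii\theta)^{m+n}J_u(\ii\theta)\,d\theta .
\]
Both are polynomials in $u$. Together with Step 1, we obtain
\begin{equation}\label{eq:average}
2\pi\,[t^j]F=\E\,I_U+O(m!\,e^{-\gamma m}).
\end{equation}

\emph{Step 3: the values $|u|<m/4$ are negligible.}
By Cauchy's estimate, $|[\zeta^k]R_\sigma|\le e^{O(n)}8^{-k}$. Hence
\[
|J_u(\sigma)|\le e^{O(n)}\sum_{k=0}^m(m/8)^k(m/4)^{m-k}\le e^{O(n)}(m/4)^m .
\]
Since $|S(\ii\theta)|\le1$ and $(m/4)^m\le m!\,(e/4)^m$, we get $I_u=O(m!\,e^{-\gamma m})$ uniformly for $|u|<m/4$.

\emph{Step 4: the values $|u|\ge m/4$ contribute positively.}
Cauchy's formula on the circle $\zeta=(m/u)e^{\ii\psi}$ gives
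\[
\frac{J_u(\sigma)}{u^m}=\frac{m!\,e^m}{2\pi m^m}\int_{-\pi}^{\pi}e^{m(e^{\ii\psi}-1-\ii\psi)}R_\sigma\Big(\frac mu\,e^{\ii\psi}\Big)d\psi .
\]
The prefactor is $e^{o(m)}$, and the range $|\psi|\ge1/4$ contributes $O(e^{-\gamma m})$. To the remaining range we apply Lemma~\ref{lem:saddle} with
\[
\delta=\tfrac14,\qquad f(z)=e^z-1-z,\qquad g_m(z)=\log R_\sigma\Big(\frac mu\,e^z\Big).
\]
This is allowed because $4e^{1/2}<8$. We conclude that $|J_u(\sigma)/u^m|=e^{o(m)}$. The estimate is uniform in $|u|\ge m/4$ and $|\sigma|\le1/3$, since the lemma applies to every choice of sequences $u$ and $\sigma$.

In particular, $J_u(\sigma)/u^m$ has no zeros in $|\sigma|\le1/3$. It is real on the real axis and equals $1$ at $\sigma=0$. So $J_u(\sigma)=u^me^{G_u(\sigma)}$, where $G_u$ is holomorphic, real on the real axis, and zero at $0$. Its real part is $o(m)$. By the Borel--Carath\'eodory inequality, $|G_u|=o(m)$ uniformly on $|\sigma|\le1/4$.

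We now apply the real case of Lemma~\ref{lem:saddle} with
\[
\delta=\tfrac18,\qquad f=\log S,\qquad g_m(\sigma)=(j-m/2)\sigma+n\log S(\sigma)+G_u(\sigma).
\]
Here $f''(0)=1/12$, and $0<S(\ii\theta)<1$ for $0<|\theta|\le1/8$. Since $m$ is even, we obtain
\[
I_u\ge u^me^{-o(m)}\qquad\text{uniformly for }|u|\ge m/4 .
\]

\emph{Step 5: conclusion.}
By Jensen's inequality in $X_2,\dots,X_n$,
\[
\E\,U^m\ge\E\,(X_1+a_2+\dots+a_n)^m\ge\int_n^\infty(x-n)^me^{-x}\,dx=m!\,e^{-n}.
\]
The event $|U|<m/4$ contributes at most $(m/4)^m$ to $\E\,U^m$. Inserting Steps 3 and 4 into \eqref{eq:average} gives
\[
2\pi\,[t^j]F\ge m!\,\big(e^{-o(m)}-O(e^{-\gamma m})\big).
\]
This is positive for large $m$, a contradiction.
\end{proof}

\subsection{Nonnegativity and monotonicity}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $f$ be any form and let $\ell'$ be a linear form. Write $s_i+\lambda_i=\lambda_i(s_i+1)+(1-\lambda_i)s_i$. The integer $s_i$ has $s_i+1$ representations as $s'+s''$, and $s_i$ representations as $s'+s''+1$, with $s',s''\in\N$. So \eqref{eq:local} gives
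\[
F_{v,\lambda}[\ell'f]=\sum_i\ell'(v_i)\Big(\lambda_i\,F_{(v,v_i),(\lambda,0)}[f]+(1-\lambda_i)\,t\,F_{(v,v_i),(\lambda,1)}[f]\Big).
\]
Let $n=\dim P+1$ and $v_1,\dots,v_n\in P\times\{1\}$. We may assume that $g$ is a product of $k$ linear forms that are nonnegative on $\conep(P)$. Applying the identity $k$ times writes $F_{v,\lambda}[\ell^mg]$ as a combination, with coefficients in $\R_{\ge0}[t]$, of local polynomials of $\ell^m$ on $n+k$ vectors. These have nonnegative coefficients by Proposition~\ref{prop:local}. Both claims now follow from the implication (3)$\Rightarrow$(2) of Theorem~\ref{thm:criterion}, with $Q=P$.
\end{proof}

\section{Squares and other low powers of linear forms}\label{sec:squares}

We use one observation on pyramids. Let $P\subseteq\R^d$ be a lattice polytope and $P'=\conv(P\times\{0\},e_{d+1})$. Extend $\ell$ so that it vanishes at the apex. Then $\Ehr(P',\ell^m;t)=\Ehr(P,\ell^m;t)/(1-t)$, so the two weighted $h^*$-polynomials agree.

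\subsection{Lattice polytopes of dimension three}

\begin{thm}\label{thm:three}
Let $P\subseteq\R^d$ be a lattice polytope of dimension at most three. Then $h^*_{P,\ell^2}\succeq0$ for every linear form $\ell$ on $\R^{d+1}$.
\end{thm}

Passing to the affine hull and taking pyramids, we may assume that $P\subseteq\R^3$ is three-dimensional. Write $a_u=\ell(u,1)$ for the \emph{value} of a point $u$. By continuity, we may assume that the lattice points of $P$ have distinct nonzero values.

For a triangulation $\T$ of $P$, let $V$ and $E$ be its sets of vertices and edges. Let $V^\circ$, $E^\circ$ and $T^\circ$ be the sets of \emph{interior} vertices, edges and triangles, that is, those not contained in the boundary of $P$. Define
\begin{align*}
Q_2(\T)&=\sum_{uv\in E}(a_u+a_v)^2-2\sum_{u\in V}a_u^2,\\
Q_3(\T)&=\sum_{uvv'\in T^\circ}(a_u+a_v+a_{v'})^2-\sum_{uv\in E^\circ}(a_u^2+4a_ua_v+a_v^2).
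\end{align*}
These are three-dimensional counterparts of the Pick-type expressions in \cite[Section 4]{BJS}.

\begin{lem}\label{lem:start}
There is a triangulation $\T$ of $P$, using only the vertices of $P$, with $Q_2(\T)\ge0$ and $Q_3(\T)\ge0$.
\end{lem}

\begin{proof}
Replacing $\ell$ by $-\ell$ if necessary, choose a vertex $o$ with $a_o=M=\max_{u\in P}|a_u|$. Triangulate the facets not containing $o$ without new vertices, and cone over them with apex $o$. Every edge of $P$ is an edge of the resulting triangulation $\T$.

For $Q_2$, choose a tetrahedron $\tau$ that contains the vertex of least value. It also contains $o$. Its six edges and four vertices contribute $(\sum_{u\in\tau}a_u)^2$, where the sum is over the vertices of $\tau$. A vertex $u$ outside $\tau$ has neither the largest nor the least value. So it has a neighbor $u'$ whose value has the same sign and larger absolute value, and then $(a_u+a_{u'})^2\ge2a_u^2$. The edges $uu'$ are distinct and do not belong to $\tau$. Hence $Q_2(\T)\ge0$.

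For $Q_3$, note that every interior edge has the form $ou$, where no facet of $P$ contains both $o$ and $u$. If $-M\le a_u\le-M/2$, then $M^2+4Ma_u+a_u^2<0$, and the edge contributes positively. Otherwise, choose an edge $uu'$ of $P$ with $a_{u'}>a_u$. Then $u'\ne o$, the triangle $ouu'$ belongs to $T^\circ$, and
\[
(M+a_u+a_{u'})^2\ge(M+2a_u)^2\ge M^2+4Ma_u+a_u^2 .
\]
These triangles are distinct, because $u$ is the vertex of least value in $ouu'$. Hence $Q_3(\T)\ge0$.
\end{proof}

Stellar subdivisions are used for polygons in \cite[Section 3.1]{Bajo}. In dimension three they have the following monotonicity property.

\begin{lem}\label{lem:stellar}
A stellar subdivision of $\T$ decreases neither $Q_2$ nor $Q_3$.
\end{lem}

\begin{proof}
Let the new vertex have value $z$ and lie in the relative interior of the face $\tau$. Let $a_i$ be the values of the vertices of $\tau$, and put $\alpha=\sum a_i$ and $\beta=\sum a_i^2$. Note that $\min a_i\le z\le\max a_i$.

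Consider $Q_2$. If $\tau$ is not an edge, then no edge is removed, and one of the new edges contributes $(z+a_i)^2\ge4z^2$. If $\tau$ is an edge, then the change is at least
\[
(a_1+z)^2+(a_2+z)^2-(a_1+a_2)^2-2z^2=2z^2+2(a_1-z)(z-a_2)\ge0 .
\]

For $Q_3$ there are three cases. If $\tau$ is a tetrahedron, then the change is
\[
\sum_{i<j}(z+a_i+a_j)^2-\sum_i(z^2+4za_i+a_i^2)=(z+\alpha)^2+z^2+\beta\ge0 .
\]

Let $\tau$ be a triangle. If it is interior, then the faces inside $\tau$ change $Q_3$ by
\[
\sum_{i<j}(z+a_i+a_j)^2-\sum_i(z^2+4za_i+a_i^2)-\alpha^2=0 .
\]
Each tetrahedron containing $\tau$ acquires three interior triangles and one interior edge. If its fourth vertex has value $b$, these contribute
\[
\sum_i(z+b+a_i)^2-(z^2+4zb+b^2)=\tfrac12(2b+z+\alpha)^2+3z^2+\sum_i(a_i-z)^2-\tfrac12\Big(\sum_i(a_i-z)\Big)^2 .
\]
At most two of the three numbers $a_i-z$ are positive, and at most two are negative. So $(\sum(a_i-z))^2\le2\sum(a_i-z)^2$, and the contribution is nonnegative.

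Finally, let $\tau$ be an edge, and put $\eta=3z^2+2(a_1-z)(z-a_2)\ge0$. Each tetrahedron containing $\tau$ is cut by a new triangle, which contributes a square. Each interior triangle containing $\tau$ is cut by a new edge. If its third vertex has value $b$, this changes $Q_3$ by
\[
(a_1+z+b)^2+(a_2+z+b)^2-(a_1+a_2+b)^2-(z^2+4zb+b^2)=\eta .
\]
If $\tau$ is interior, then cutting $\tau$ itself changes $Q_3$ by $-2\eta$. In that case $\tau$ lies in at least three interior triangles, so the total change is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Start with the triangulation of Lemma~\ref{lem:start} and insert the remaining lattice points by stellar subdivisions. We obtain a triangulation $\T$ with $V=P\cap\Z^3$ and $Q_2(\T),Q_3(\T)\ge0$.

Write $h^*_{P,\ell^2}=h_0+h_1t+\dots+h_5t^5$. The definition gives $h_0=0$ and $h_1=\sum_{u\in V}a_u^2$. The points $2u$ for $u\in V$ and $u+v$ for $uv\in E$ are distinct. Therefore
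\[
h_2=\sum_{x\in2P\cap\Z^3}\ell(x,2)^2-6h_1\ge Q_2(\T)\ge0 .
\]

For the other coefficients we use inclusion--exclusion over the closed interior faces $\tau$ of $\T$ (see \cite[Section 4.5]{EC1}). It gives
\[
h^*_{P,\ell^2}(t)=\sum_\tau(t-1)^{3-\dim\tau}\,h^*_{\tau,\ell^2}(t).
\]
Let $\alpha$ and $\beta$ be the sum and the sum of squares of the vertex values $a_i$ of $\tau$. By \eqref{eq:two} and \eqref{eq:simplex},
\[
h^*_{\tau,\ell^2}(t)=\beta t+\alpha^2t^2+\sum_{\lambda\ne0}t^{|\lambda|}\big(x_\lambda^2+(\beta+2x_\lambda y_\lambda)t+y_\lambda^2t^2\big),
\]
where $x_\lambda=\sum\lambda_ia_i$ and $y_\lambda=\alpha-x_\lambda$.

The faces of $\T$ contain no lattice points except their vertices. So the faces of dimension at most two are unimodular, and the sum over $\lambda\neq0$ occurs only for tetrahedra. For the same reason, every $\lambda\ne0$ has all coordinates in $(0,1)$, and neither $\lambda$ nor $1-\lambda$ has coordinate sum $1$. Hence $|\lambda|=2$. Comparing coefficients gives
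\begin{align*}
h_3&=Q_3(\T)+\sum_{\dim\tau=3}\ \sum_{\lambda\ne0}(\beta+2x_\lambda y_\lambda),\\
h_4&\ge\sum_{uv\in E^\circ}(a_u+a_v)^2-2\sum_{u\in V^\circ}a_u^2,\qquad\qquad h_5=\sum_{u\in V^\circ}a_u^2 .
\end{align*}
Every interior vertex has a neighbor whose value has the same sign and larger absolute value. The corresponding edges are interior and distinct, so $h_4\ge0$.

It remains to bound the inner sum in $h_3$. Let $\tau$ be a tetrahedron of normalized volume $N\ge2$. The vectors $\lambda$ form a subgroup of $(\R/\Z)^4$ of order $N$, on which each coordinate is injective. So for $\lambda\ne0$, each $\lambda_i$ runs through $1/N,\dots,(N-1)/N$. The average of $(\lambda_i-\frac12)^2$ is then $(N-2)/(12N)\le1/12$. By the Cauchy--Schwarz inequality,
\[
\beta+2x_\lambda y_\lambda=\beta+\frac{\alpha^2}{2}-2\Big(\sum_i(\lambda_i-\tfrac12)a_i\Big)^2\ge\beta\Big(1-2\sum_{i=1}^4(\lambda_i-\tfrac12)^2\Big).
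\]
The right side has average at least $\beta/3$. Hence $h_3\ge0$.
\end{proof}

\subsection{Negative examples}
The first example shows that Theorem~\ref{thm:three} is sharp.

\begin{exam}\label{ex:four}
Let
\[
P=\conv(0,\ e_1,\ -e_1+13e_2,\ e_3,\ e_4)\subseteq\R^4,\qquad \ell=13x_1+2x_2-13x_3-13x_4 .
\]
The vertex values are $0,13,13,-13,-13$. Their sum is $0$ and their sum of squares is $676$. The $13$ lattice points of the parallelepiped are given by
\[
\lambda=\big(\{-\tfrac{2k}{13}\},\tfrac k{13},\tfrac k{13},0,0\big),\qquad 0\le k\le12,
\]
where $\{\cdot\}$ is the fractional part. Their height $|\lambda|$ is $0$ for $k=0$, is $1$ for $1\le k\le6$, and is $2$ for $7\le k\le12$. By \eqref{eq:two}, the local polynomials are $4k^2(1-t)^2+676t$. Therefore
\begin{align*}
h^*_{P,\ell^2}(t)&=(364t+2236t^2)(1-t)^2+676t(1+6t+6t^2)\\
&=1040\,t+5564\,t^2-52\,t^3+2236\,t^4 .
\end{align*}
\end{exam}

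Next, the degree in Theorem~\ref{thm:high} must grow linearly with the dimension, even for lattice simplices.

\begin{exam}\label{ex:linear}
Let $m\ge2$ be even and $r=3m+1$. Start with $\conv(e_1,\dots,e_r,-e_1-\dots-e_r)$ and take $2m-2$ successive pyramids. The result is a simplex $P$ with $5m$ vertices. Let $\ell$ have value $-1$ at the $r+1$ base vertices and value $1/(m-1)$ at the apexes.

The parallelepiped has one lattice point at each height $k=0,\dots,r$. Its coordinates $\lambda_i$ are $k/(r+1)$ at the base vertices and $0$ at the apexes. In the notation of \eqref{eq:top}, it has $\ell(y)=k-r+1$. Only $k=r$ and $k=r-1$ can contribute to $t^{r+m-1}$, and the latter contributes $0$. By \eqref{eq:top},
\[
[t^{r+m-1}]\,h^*_{P,\ell^m}=(2m-2)\Big(\frac m{m-1}\Big)^m-6m<2em-6m<0 .
\]
Take one more pyramid, with value $0$ at the apex, and translate that apex to the origin. This gives a lattice simplex in $\R^{5m}$ and a linear form on $\R^{5m}$ with the same weighted $h^*$-polynomial.
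\end{exam}

Finally, Theorem~\ref{thm:high} cannot allow two factors that change sign, however large their exponents are. The case $a=b=2$ below is from \cite[Section 3.2]{Bajo}.

\begin{exam}\label{ex:twofactors}
Let $P=\conv(0,e_1,e_2)$ and $w=(2x_1-x_2)^a(2x_2-x_1)^b$, where $a,b\ge2$ are even. With $m=a+b$, formula \eqref{eq:top} gives
\[
[t^{m-1}]\,h^*_{P,w}=w(2,1)+w(1,2)-(m+2)\,w(1,1)=-(m+2).
\]
\end{exam}

\section{The threshold and Ehrhart tensor polynomials}\label{sec:tensors}

The next proposition shows that powers of linear forms decide whether $W_{d,m}$ contains any nonzero weight.

\begin{prop}\label{prop:rigidity}
Every $w\in W_{d,m}$ is nonnegative on $\R^d$. If $W_{d,m}\ne\{0\}$, then $m$ is even and $\ell^m\in W_{d,m}$ for every linear form $\ell$ on $\R^d$.
\end{prop}

\begin{proof}
The set $W_{d,m}$ is a closed convex cone, and it is invariant under $\mathrm{GL}_d(\Z)$. For $P=\{u\}$ with $u\in\Z^d$, the coefficient of $t$ in $h^*_{P,w}$ is $w(u)$. By homogeneity and continuity, every $w\in W_{d,m}$ is therefore nonnegative. If $w\neq0$, then $m$ is even.

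The last claim is clear for $d=1$. Let $d\ge2$ and $0\ne w\in W_{d,m}$. Choose $u\in\Z^d$ with $w(u)>0$, and a primitive integral linear form $\ell$ with $\ell(u)=0$. For $k\in\N$, the map $x\mapsto x+k\ell(x)u$ belongs to $\mathrm{GL}_d(\Z)$. Hence
\[
w(u)\,\ell(x)^m=\lim_{k\to\infty}k^{-m}\,w\big(x+k\ell(x)u\big)\in W_{d,m}.
\]
The group $\mathrm{GL}_d(\Z)$ acts transitively on primitive integral linear forms, and their real multiples are dense among all linear forms.
\end{proof}

\begin{thm}[Threshold Theorem]\label{thm:threshold}
If $m$ is odd, then $W_{d,m}=\{0\}$. If $m\ge2$ is even, then there is an integer $D(m)$ such that $W_{d,m}$ contains all sums of $m$-th powers of linear forms for $d\le D(m)$, and $W_{d,m}=\{0\}$ for $d>D(m)$. We have $D(2)=3$ and $cm\le D(m)<5m$ for an absolute constant $c>0$.
\end{thm}

\begin{proof}
The odd case is part of Proposition~\ref{prop:rigidity}. Let $m$ be even. If $\ell^m\notin W_{d,m}$ for some $\ell$, then the same holds in all larger dimensions. By Example~\ref{ex:linear}, this happens for $d=5m$. It does not happen for $d=1$. Indeed, a lattice segment can be split at the origin, where the weight vanishes, and the weight $x_1^m$ lies in $R_{P}$ for each piece $P$.

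Let $D(m)$ be the largest $d$ for which $W_{d,m}$ contains every $\ell^m$. Proposition~\ref{prop:rigidity} gives $W_{d,m}=\{0\}$ for $d>D(m)$. Theorem~\ref{thm:three} and Example~\ref{ex:four} give $D(2)=3$. Finally, Theorem~\ref{thm:high} gives $D(m)\ge\max(1,m/C-2)\ge m/(3C)$.
\end{proof}

A nonnegative quadratic form is a sum of squares of linear forms. Together with Example~\ref{ex:twofactors}, the theorem therefore determines when nonnegativity of the weight is enough.

\begin{cor}
For even $m\ge2$, the cone $W_{d,m}$ consists of all nonnegative forms of degree $m$ if and only if $d=1$, or $m=2$ and $d\le3$.
\end{cor}

For all other $d$ and $m$, strict positivity is enough once a multiplier is allowed. Reznick proved that if $w$ is a positive definite form of degree $m$, then $(x_1^2+\dots+x_d^2)^kw$ is a sum of $(m+2k)$-th powers of linear forms for all large $k$ \cite{Reznick}. Theorem~\ref{thm:high} gives the following consequence.

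\begin{cor}\label{cor:polya}
Let $w$ be a positive definite form on $\R^d$, and put $w_k=(x_1^2+\dots+x_d^2)^kw$. There is a $k_0$ such that $h^*_{P,w_k}\succeq0$ for all $k\ge k_0$ and all rational polytopes $P\subseteq\R^d$.
\end{cor}

We now restate these results for tensors. The \emph{$h^m$-tensors} of a $d$-dimensional lattice polytope $P\subseteq\R^d$ are the symmetric tensors $h_j^m(P)$ defined by
\[
\sum_{k\ge0}\ \sum_{x\in kP\cap\Z^d}x^{\otimes m}\,t^k=\frac{\sum_jh_j^m(P)\,t^j}{(1-t)^{d+m+1}};
\]
see \cite{BJS,LS}. A symmetric tensor $H$ of even rank is \emph{positive semidefinite} if $H(u,\dots,u)\ge0$ for all $u\in\R^d$. For $\ell(x)=\langle u,x\rangle$, the number $h_j^m(P)(u,\dots,u)$ is the coefficient of $t^j$ in $h^*_{P,\ell^m}$. Theorems~\ref{thm:high} and~\ref{thm:three}, together with pyramids over Examples~\ref{ex:four} and~\ref{ex:linear}, now give our last result.

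\begin{cor}\label{cor:tensor}
The $h^2$-tensors of all $d$-dimensional lattice polytopes are positive semidefinite if and only if $d\le3$. For even $m\ge2$, the $h^m$-tensors of all $d$-dimensional lattice polytopes are positive semidefinite if $m\ge C(d+1)$, and not all of them are if $m\le d/5$.
\end{cor}

\section{Open question}

Theorem~\ref{thm:threshold} determines the order of growth of $D(m)$, but gives its exact value only for $m=2$.

\begin{ques}
Does $D(m)/m$ converge as $m\to\infty$ through even integers, and to what limit? For even $m\ge4$ and $2\le d\le D(m)$, what are the extreme rays of $W_{d,m}$?
\end{ques}

\end{document}
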